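\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\del}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Thin Position and Heegaard Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a thin position of a closed 3-manifold need not come from a minimal genus Heegaard splitting, or from a splitting whose genus is within any fixed factor of the minimum. We construct hyperbolic 3-manifolds of arbitrarily large Heegaard genus $g$ in which every thin position amalgamates to a splitting of genus at least $g^{3/2}/400$. In the other direction, we construct hyperbolic 3-manifolds whose thin positions have thick levels of bounded complexity, while every untelescoping of a minimal genus splitting has a thick level of complexity comparable to $g$. Finally, if width is measured one component at a time, we show that the genus of a thin position can grow quadratically in $g$.
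\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways to measure the efficiency of a handle decomposition of a 3-manifold. Minimizing the number of handles leads to the Heegaard genus. Minimizing the complexity of the level surfaces leads to the thin position of Scharlemann and Thompson \cite{ST}. In applications one often starts with a minimal genus splitting and \emph{untelescopes} it, that is, rearranges its handles to make the levels as simple as possible \cite[\S 5]{HRS}. This raises the question of whether some minimal genus splitting always untelescopes to a thin position. Blair and Tomova \cite{BT} answered the corresponding question for knots negatively. For 3-manifolds, Schultens and Weidmann \cite{SW} showed that an amalgamation of unstabilized splittings can destabilize many times, and Bachman \cite{Bachman} found unstabilized amalgamations of non-minimal genus. These results do not concern decompositions of globally minimal width, and we know of no earlier answer to the question.

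In this paper we show that the answer is no, and that neither invariant can be minimized while keeping the other within a constant factor of its minimum. Our examples are glued along a graph from pieces with high distance Heegaard splittings. The use of such pieces to control all low genus splittings is due to Kobayashi and Qiu \cite{KQ}, and our sweepout argument is a variant of one of Bachman, Schleimer and Sedgwick \cite{BSS}. Graphs of pieces have been used to encode combinatorial problems in Heegaard genus by Bachman, Derby-Talbot and Sedgwick \cite{BDS}, and in width by Husz\'ar and Spreer \cite{HS}. What we add is a family of graphs for which the two problems have incompatible solutions.

We first fix the definitions. All manifolds and surfaces are orientable, and $M$ is a closed, connected 3-manifold. A compression body $V$ is connected and has no spheres in $\del_- V$. It may be a handlebody or a product.

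\begin{defn}
A \emph{decomposition} $\D$ of $M$ consists of
\begin{itemize}
\item a closed surface $\F \subset M$, possibly empty,
\item a numbering $Y_1,\dots,Y_k$ of the \emph{blocks} into which $\F$ cuts $M$, and
\item a Heegaard splitting $Y_i = V_i \cup_{\Sigma_i} W_i$ of each block,
\end{itemize}
such that each component of $\F$ lies in $\del_- W_i$ and in $\del_- V_j$ for some $i<j$. We call $V_i$ the \emph{lower} side of $Y_i$ and $W_i$ the \emph{upper} side. The \emph{thin levels} are the surfaces $F_i = \del(Y_1 \cup \dots \cup Y_i)$. The \emph{thick levels} are the surfaces $S_i = \Sigma_i \cup (F_{i-1} - \del_- V_i)$.
\end{defn}

These are the generalized Heegaard splittings of \cite{ST}, written so that each stage involves only one block. A thin position of an irreducible manifold always has this form.

\begin{defn}
For a closed surface $S$, let $c(S)$ be the sum of $2g(S')-1$ over the components $S'$ of $S$ that are not spheres. The \emph{width} of $\D$ is the list of the numbers $c(S_i)$ in nonincreasing order. Widths are compared lexicographically, and $\D$ is \emph{thin} if its width is minimal. We write $w(\D)$ for the largest of the $c(S_i)$, and $w(M)$ for the minimum of $w(\D)$. The \emph{genus} of $\D$ is
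\[
g(\D) = 1 + \sum_i \bigl(g(\Sigma_i)-1\bigr) - \sum_{F} \bigl(g(F)-1\bigr),
\]
where $F$ runs over the components of $\F$.
\end{defn}

Thus $g(\D)$ is the genus of the Heegaard splitting of $M$ obtained from $\D$ by amalgamation \cite{Schultens,SSS}. It is at least $g(\Sigma_i)$ for every $i$, and its minimum over all $\D$ is the Heegaard genus $g(M)$. Every thin decomposition satisfies $w(\D)=w(M)$.

Our main result is the following.

\begin{restatable}{thm}{themainthm}
\label{mainthm}
There are closed hyperbolic 3-manifolds $M$ of arbitrarily large Heegaard genus such that every decomposition $\D$ with $w(\D)=w(M)$, and in particular every thin decomposition, satisfies
\[
g(\D) \ge \tfrac{1}{400}\, g(M)^{3/2}.
\]
\end{restatable}

If we insist on minimal genus instead, the width cannot be bounded by any function of $w(M)$.

\begin{thm}
\label{widethm}
For every $n \ge 2$ there is a closed hyperbolic 3-manifold $M$ with $g(M)=9n+7$ and $w(M) \le 19$, such that every decomposition $\D$ with $g(\D)=g(M)$ satisfies $w(\D) \ge 3n$.
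\end{thm}

Section 2 constructs the manifolds and some explicit decompositions of them. Section 3 describes all of their strongly irreducible decompositions of bounded complexity. Section 4 computes their Heegaard genus and proves Theorem \ref{widethm}, and Section 5 proves Theorem \ref{mainthm}. The last section treats the version of width due to Saito, Scharlemann and Schultens \cite{SSS}, for which we obtain a quadratic gap.

\section{Examples}

The \emph{distance} of a Heegaard splitting is the distance in the curve complex between the sets of curves bounding compressing disks on its two sides. We need the following known results.

\begin{thm}
\label{distthm}
\
\begin{enumerate}
\item \textup{(Hempel \cite{Hempel})} In every genus at least 2 there are Heegaard splittings of closed 3-manifolds with arbitrarily large distance.
\item \textup{(Haken; Casson and Gordon \cite{CG})} A compact 3-manifold with a splitting of distance at least 2 is irreducible and has incompressible boundary.
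\item \textup{(Scharlemann \cite[Theorem 3.1]{Scharlemann})} Suppose a compact 3-manifold has a splitting of distance $d$, and contains a connected, properly embedded, incompressible surface $Q$ that is not boundary parallel. Then $d \le 2-\chi(Q)$.
\end{enumerate}
\end{thm}

Part (1) also applies to any two compression bodies of the same genus $g\ge 2$, neither of which is a product. Indeed, filling the negative boundary with handlebodies turns a compression body into a handlebody and only enlarges its set of compressing disks.

\begin{defn}
A \emph{network} is a finite connected graph $\Gamma$ without loops, with all vertices of valence 1 or 3, and with an integer label $\gamma_e \ge 2$ on each edge $e$. At each trivalent vertex $v$ we require one of the three labels to be the sum of the other two, and we call that edge \emph{large} at $v$. At a vertex of valence 1 the only edge is called large. Let $g_v$ be one more than the label of the large edge at $v$. A path in $\Gamma$ is \emph{smooth} if at each of its interior vertices it uses the large edge and one other edge.
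\end{defn}

If $\Gamma$ has $E$ edges, we set
\begin{equation}
\label{Geq}
\begin{split}
G(\Gamma) &= 1+\sum_v (g_v-1)-\sum_e(\gamma_e-1) \\
&= 1+E+\frac12 \sum_{v \text{ of valence } 1}(g_v-1).
\end{split}
\end{equation}
The two expressions agree because, at a trivalent vertex, $g_v-1$ is half the sum of the three labels.

\begin{ex}
\label{general}
Let $\Gamma$ be a network and $h$ a positive integer. For each edge $e$ let $P_e$ be a closed connected surface of genus $\gamma_e$. For each vertex $v$ take two compression bodies of genus $g_v$. The negative boundary of the first is the surface of the large edge at $v$. The negative boundary of the second consists of the surfaces of the other edges at $v$, if there are any. Neither is a product, so we can glue them to obtain a splitting of distance greater than $2h$. We call the resulting manifold $X_v$ a \emph{piece}, and this splitting its \emph{model splitting}.

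For each edge $e$, join the pieces at its two ends by a \emph{collar} $P_e \times [0,1]$, using any gluing maps compatible with orientations. We say that the resulting closed manifold $M$ has \emph{type} $(\Gamma,h)$. By Theorem \ref{distthm}(2), $M$ is irreducible and each $P_e$ is incompressible in $M$. No piece is a product, since each has one or three boundary components.

Suppose the edges of $\Gamma$ are oriented so that there is no directed cycle, and so that at each trivalent vertex the large edge is either the only incoming edge or the only outgoing edge. Cut $M$ along the middle of every collar and number the vertices compatibly with the orientation. Give each block its model splitting, with the incoming edges on the lower side. This is a decomposition of genus $G(\Gamma)$.
\end{ex}

\begin{ex}
\label{grid}
Fix integers $b,n,\gamma \ge 2$ with $b$ even. Draw $b$ horizontal segments, the \emph{rows}, each crossing all of $n$ vertical segments, the \emph{columns}. Number the rows from the bottom. Orient the columns upward, the odd rows to the right, and the even rows to the left. Label every edge of this picture by $\gamma$.

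Now replace each crossing by two vertices joined by a new edge labelled $2\gamma$. The two incoming edges end at the first vertex, the two outgoing edges start at the second, and the new edge is oriented from the first to the second. Call the resulting network $\Gamma(b,n,\gamma)$. Each row and each column is a directed path, and each row shares one edge with each column. Every directed path is smooth, and there is no directed cycle.

There are $3nb+n+b$ edges and $2(n+b)$ vertices of valence 1, so \eqref{Geq} gives
\begin{equation}
\label{gridgenus}
G = G(\Gamma(b,n,\gamma)) = 3nb+(n+b)(\gamma+1)+1.
\end{equation}
Let $M(b,n,\gamma)$ denote any manifold of type $(\Gamma(b,n,\gamma),G)$. By Example \ref{general}, its Heegaard genus is at most $G$.
\end{ex}

The decomposition just described builds the manifold row by row. When there are many columns, it is thinner to work sideways.

\begin{ex}
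\label{sideways}
Number the vertices of $\Gamma(b,n,\gamma)$ as follows. First take the left ends of the rows. Then take the columns from left to right, each from bottom to top. Finally take the right ends of the rows. Cut $M(b,n,\gamma)$ along the middle of every collar. We need a splitting of each block whose lower side contains exactly those boundary components that lead to earlier blocks.

At a vertex of valence 1 we use the model splitting, with its sides named appropriately. At a trivalent vertex, the model splitting puts the two edges of the column on the correct sides. The remaining edge has label $\gamma$ and may be on the wrong side. In that case we transfer a collar of the corresponding boundary component to the other compression body, together with a neighborhood of a vertical arc joining it to the Heegaard surface. This is a boundary stabilization \cite{Moriah}, and it raises the genus by $\gamma$. So every $\Sigma_i$ has genus at most $3\gamma+1$.

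The other components of $S_i$ correspond to the edges that join a vertex before the $i$th to a vertex after the $i$th. No edge of a column does this, since such edges join consecutive vertices. Each row contains at most one such edge, and its label is $\gamma$. Therefore
\begin{equation}
\label{gridwidth}
w(M(b,n,\gamma)) \le b(2\gamma-1)+6\gamma+1.
\end{equation}
\end{ex}

\section{Strongly Irreducible Decompositions}

A decomposition is \emph{strongly irreducible} if $\F$ is incompressible and no $\Sigma_i$ has disjoint compressing disks in $V_i$ and $W_i$. We use the basic theorem of thin position in the following form.

\begin{thm}[Scharlemann and Thompson \cite{ST}]
\label{STthm}
Let $M$ be irreducible. Every thin decomposition of $M$ is strongly irreducible. For any decomposition $\D$ there is a strongly irreducible decomposition $\D'$ with $g(\D') \le g(\D)$ and $w(\D') \le w(\D)$.
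\end{thm}

The second statement is untelescoping; see also \cite[\S 5]{HRS} and \cite[\S 4.2]{SSS}. It holds because the moves that lower width are rearrangements of handles and removals of inessential spheres, and these do not raise the genus.

For the rest of this section $M$ has type $(\Gamma,h)$. We first give a criterion for moving a surface off the pieces.

\begin{lem}
\label{pushoff}
Let $N \subset M$ be a compact irreducible 3-dimensional submanifold, and let $Z$ be a union of pieces contained in its interior. Let $S$ be a closed surface in the interior of $N$, transverse to $\del Z$. Suppose that each component of $S$ has genus at most $h$ and does not lie in a ball in $N$, and that
\begin{equation}
\tag{$*$}
\text{no curve in $S \cap Z$ bounds a compressing disk for $S$ in $N$.}
\end{equation}
Then $S$ can be isotoped in $N$ to be disjoint from $Z$.
\end{lem}

\begin{proof}
Among all positions of $S$ satisfying $(*)$, choose one that minimizes the pair $(|S \cap \del Z|, |S \cap Z|)$ lexicographically.

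Suppose some curve of $S \cap \del Z$ is inessential in $\del Z$, and let $\delta \subset \del Z$ be an innermost disk. By $(*)$, $\del \delta$ bounds a disk $\delta'$ in $S$. The sphere $\delta \cup \delta'$ bounds a ball. The interior of this ball misses $S$, because no component of $S$ lies in a ball. Isotope $\delta'$ across the ball and slightly past $\delta$. This lowers $|S \cap \del Z|$. Every curve in the new $S \cap Z$ is isotopic in the surface to a curve in the old $S \cap Z$, so $(*)$ still holds. This contradicts minimality.

Hence every curve of $S \cap \del Z$ is essential in $\del Z$. Since $\del Z$ is incompressible, every such curve is also essential in $S$. It follows that each component $Q$ of $S \cap Z$ is $\pi_1$-injective in $S$ and satisfies $\chi(Q) \ge 2-2h$. A compressing disk for $S \cap Z$ in $Z$ would therefore violate $(*)$. So $S \cap Z$ is incompressible in $Z$, and so is each of its components.

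If there is a component $Q$, then it is boundary parallel by Theorem \ref{distthm}(3). Push the region of parallelism out of $Z$, along with everything it contains. This deletes at least one component of $S \cap Z$ and creates no new intersections. It preserves $(*)$, again contradicting minimality. Thus $S \cap Z$ is empty.
\end{proof}

A closed incompressible surface in a product is isotopic to a union of level surfaces \cite{Waldhausen}. Applying the lemma with $N=M$ and $Z$ the union of all pieces, we get the first part of the following.

\begin{corr}
\label{incomp}
A closed incompressible surface in $M$ whose components have genus between $1$ and $h$ is isotopic to a union of surfaces $P_e \times \{t\}$. Moreover, $M$ is hyperbolic.
\end{corr}

\begin{proof}
By the first part, the Haken manifold $M$ contains no incompressible torus. If $M$ were Seifert fibered, the surfaces $P_e$ would be horizontal and the pieces would be $I$-bundles. But the pieces contain no essential annuli, by Theorem \ref{distthm}(3). So $M$ is hyperbolic by Thurston's theorem for Haken manifolds \cite{Thurston}.
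\end{proof}

\begin{prop}
\label{structure}
Let $\D$ be a strongly irreducible decomposition of $M$ with $g(\Sigma_i) \le h$ for all $i$. After an isotopy, $\F$ is a union of surfaces $P_e \times \{t\}$, with at least one in every collar.
\end{prop}

\begin{proof}
Each component of $\F$ has genus at most $h$. By Corollary \ref{incomp}, we may assume that $\F$ is a union of surfaces $P_e \times \{t\}$ with $0<t<1$. Suppose some collar contains none of them. Since $\Gamma$ has no loops, some block $Y = V \cup_\Sigma W$ contains two distinct pieces $X$ and $X'$ in its interior. The block $Y$ is irreducible. The surface $\Sigma$ does not lie in a ball in $Y$, since it carries $\pi_1(Y) \ne 1$.

We note first that $\Sigma$ cannot be isotoped off $X$ or off $X'$. Otherwise that piece would lie in the interior of a compression body. A closed incompressible surface in a compression body is a union of parallel copies of components of the negative boundary, so the piece would be a product.

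Let $\Sigma^t$, $0<t<1$, be a sweepout of $Y$ by copies of $\Sigma$, running from a spine of $V$ to a spine of $W$. Each spine is the union of the negative boundary and a graph. We choose the graphs so that the meridian of each edge is essential in $\Sigma$. By general position, the graphs are transverse to $\del X \cup \del X'$, and $\Sigma^t$ is transverse to $\del X \cup \del X'$ except for finitely many values of $t$. At each exceptional value there is a single tangency.

When $\Sigma^t$ is transverse to $\del X$, give $X$ the label $V$ if some curve in $\Sigma^t \cap X$ bounds a compressing disk for $\Sigma^t$ on the $V$ side. Define the label $W$, and the labels of $X'$, in the same way. The labels of a piece can change only when $\Sigma^t$ is tangent to the boundary of that piece.

By Lemma \ref{pushoff} and the observation above, each of $X$ and $X'$ has at least one label whenever its labels are defined. Since $X$ and $X'$ are disjoint, strong irreducibility prevents one from having the label $V$ while the other has the label $W$. So at each nonexceptional $t$, both pieces have exactly one label, and it is the same for both. At an exceptional value the label of one of the two pieces is unchanged. Hence the common label does not depend on $t$.

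As $X$ has a label for all small $t$, it meets the spine of $V$. It therefore contains a meridian of an edge of that spine, and the label for small $t$ is $V$. In the same way, the label for $t$ near 1 is $W$. This is a contradiction.
\end{proof}

\section{Bent Blocks and Heegaard Genus}

Let $M$ have type $(\Gamma,h)$, and let $\D$ be as in Proposition \ref{structure}. Each block is either a copy of a piece $X_v$ or a product inside a collar. For a vertex $v$, let $\tau(v)$ be the number of its block.

\begin{defn}
A product block is \emph{bent} if its two boundary components lie on the same side of its splitting. The block of a vertex $v$ is \emph{bent} if the boundary component of the large edge at $v$ lies on the same side as another boundary component. The \emph{excess} of a block $Y_i$ is $g(\Sigma_i)-g_v$ if it is the block of $v$, and $g(\Sigma_i)-\gamma_e$ if it lies in the collar of $e$.
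\end{defn}

\begin{prop}
\label{excess}
Let $\gamma$ be the smallest label of $\Gamma$.
\begin{enumerate}
\item The genus $g(\D)$ is the sum of $G(\Gamma)$ and the excesses of all blocks.
\item Every excess is nonnegative. A bent block in the collar of $e$ has excess at least $\gamma_e$, and a bent vertex block has excess at least $\gamma-1$.
\item Suppose there is no bent block at any interior vertex of a smooth path, or in the collar of any of its edges. Then $\tau$ is monotone along the path.
\item If $e$ joins $u$ to $v$ and $\tau(u) \le i<\tau(v)$, then the thin level $F_i$ has a component in the collar of $e$.
\end{enumerate}
\end{prop}

\begin{proof}
Each collar contains one more component of $\F$ than it contains product blocks. Substituting this into the definition of $g(\D)$ and comparing with \eqref{Geq} gives (1).

The genus of a compression body is at least the total genus of its negative boundary. This proves (2) for product blocks and for bent vertex blocks. It also shows that any splitting of $X_v$ has genus at least $g_v-1$, with equality only if the side containing the large edge is a product. In that case $X_v$ would be a compression body with incompressible boundary, hence a product, which it is not. This proves (2).

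In (3), the path enters each intermediate block on one side of its splitting and leaves on the other. Each component of $\F$ is on the upper side of one block and the lower side of a later one. So the block numbers either increase at every step or decrease at every step.

Part (4) holds because $F_i$ separates the first $i$ blocks from the others.
\end{proof}

\begin{corr}
\label{genuscorr}
The Heegaard genus of $M(b,n,\gamma)$ is the number $G$ in \eqref{gridgenus}.
\end{corr}

\begin{proof}
We know that it is at most $G$. Apply Theorem \ref{STthm} to a minimal genus splitting. All the surfaces $\Sigma_i$ of the resulting decomposition have genus at most $h=G$, so its genus is at least $G$ by Proposition \ref{excess}.
\end{proof}

Now let $M=M(b,n,\gamma)$, with $\D$ still as in Proposition \ref{structure}. The \emph{span} of a column is the smallest interval containing the values of $\tau$ on its vertices. A row or column is \emph{cut at $i$} if it has a vertex with $\tau \le i$ and a vertex with $\tau>i$.

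\begin{prop}
\label{gridprop}
\
\begin{enumerate}
\item If a total of $m$ rows and columns are cut at $i$, then $w(\D) \ge m(2\gamma-1)$.
\item If the spans of some columns intersect pairwise, then these columns are all cut at a common index.
\item If two columns have disjoint spans, then there are at least $b/2$ bent blocks in the part of the network consisting of these columns and everything between them.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Each row or column that is cut contains an edge as in Proposition \ref{excess}(4). An edge labelled $\gamma$ lies on just one row or column, and contributes at least $2\gamma-1$ to $c(F_i)$. An edge labelled $2\gamma$ lies on one row and one column, and contributes at least $4\gamma-1>2(2\gamma-1)$. Finally $c(F_i) \le c(S_i)$, since $F_i$ is obtained from $S_i$ by compressing and discarding spheres.

(2) Distinct columns have no vertex in common, so the endpoints of the spans are distinct integers. The largest left endpoint is therefore strictly smaller than the smallest right endpoint. All the columns are cut at the largest left endpoint.

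(3) For $1 \le s \le b/2$, consider the directed path that starts on the left column, follows row $2s-1$ to the right column, goes up to row $2s$, and follows that row back to the left column. This path is smooth. If $\tau$ were monotone along it, a value of $\tau$ on the right column would lie between two values on the left column, and the spans would meet. So the path contains a bent block by Proposition \ref{excess}(3). These $b/2$ paths are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{widethm}]
Take $M=M(2,n,2)$. It is hyperbolic by Corollary \ref{incomp}. We have $g(M)=9n+7$ by Corollary \ref{genuscorr}, and $w(M) \le 19$ by \eqref{gridwidth}.

Let $g(\D)=g(M)$. By Theorem \ref{STthm} we may assume that $\D$ is strongly irreducible. Each $\Sigma_i$ has genus at most $g(\D)=h$, so Proposition \ref{structure} applies. Every excess is zero, so no block is bent. By Proposition \ref{gridprop}(3) the spans of the $n$ columns intersect pairwise. Parts (2) and (1) of that proposition now give $w(\D) \ge 3n$.
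\end{proof}

\section{The Thin Position Theorem}

We are ready to prove the main result.

\themainthm*

Let $b \ge 12$ be even, put $\gamma=b+1$, and let $M=M(b,4b,\gamma)$. This manifold is hyperbolic, and by Corollary \ref{genuscorr}
\[
g(M)=17b^2+10b+1 \le 18b^2.
\]
Let $\D$ be a decomposition with $w(\D)=w(M)$. The argument has three steps.
\begin{enumerate}
\item Bound the number of rows and columns that are cut at any one index.
\item Deduce that many pairs of nearby columns have disjoint spans.
\item Count the bent blocks forced by these pairs.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{mainthm}] \

\smallskip
\noindent\textit{Step 1.}\ \
By Theorem \ref{STthm} we may assume that $\D$ is strongly irreducible, since replacing it by $\D'$ preserves the equality $w(\D)=w(M)$ and does not raise the genus. A minimal genus splitting shows that $w(M) \le 2g(M)-1$. So each $\Sigma_i$ has genus at most $h=g(M)$, and the results of Section 4 apply. Since $\gamma \ge 3$, inequality \eqref{gridwidth} gives
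\[
w(\D) \le b(2\gamma-1)+6\gamma+1<(b+4)(2\gamma-1).
\]
By Proposition \ref{gridprop}(1), at most $b+3$ rows and columns in total are cut at any index.

\smallskip
\noindent\textit{Step 2.}\ \
Divide the $4b$ columns into $b$ groups of four consecutive columns. Call a group \emph{crowded} if its four spans intersect pairwise. Among the spans of all $4b$ columns, let $\alpha$ be the smallest right endpoint and $\beta$ the largest left endpoint.

The four columns of a crowded group are cut at a common index $i$, by Proposition \ref{gridprop}(2). Suppose that $\alpha \le i<\beta$. Then some column has $\tau \le i$ at all its vertices, and another has $\tau>i$ at all its vertices. Every row meets both of these columns, so all $b$ rows are cut at $i$. Together with the four columns of the group, this contradicts Step 1.

Therefore $i<\alpha$ or $i \ge \beta$. In the first case the four spans have left endpoints at most $\alpha-1$ and right endpoints at least $\alpha$, so the four columns are cut at $\alpha-1$. In the second case they are similarly cut at $\beta$. At most $b+3$ columns are cut at each of these two indices, so there are at most $(b+3)/2$ crowded groups. Hence at least $(b-3)/2$ groups contain two columns with disjoint spans.

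\smallskip
\noindent\textit{Step 3.}\ \
By Proposition \ref{gridprop}(3), each of these groups accounts for at least $b/2$ bent blocks. Different groups account for different blocks, because the groups consist of consecutive columns. Each bent block has excess at least $\gamma-1=b$. Proposition \ref{excess} gives
\[
g(\D) \ \ge\ g(M)+b \cdot \frac b2 \cdot \frac{b-3}{2} \ \ge\ \frac{b^3}{4}.
\]
Since $g(M)^{3/2} \le 18^{3/2}b^3<100\,b^3$, the theorem follows.
\end{proof}

We do not know whether the exponent $3/2$ is the largest possible.

\section{Componentwise Width}

The width used so far counts every component of a thick level, so it depends on the order of the blocks. Saito, Scharlemann and Schultens \cite[Definition 4.1.11]{SSS} instead list the genera of the connected surfaces $\Sigma_i$ in nonincreasing order. Call a decomposition \emph{componentwise thin} if it minimizes this list lexicographically. In an irreducible manifold such a decomposition is again strongly irreducible \cite[\S 4.2]{SSS}. Changing the definition in this way does not reconcile thin position with Heegaard genus.

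\begin{thm}
There are closed hyperbolic 3-manifolds $M$ of arbitrarily large Heegaard genus such that every componentwise thin decomposition $\D$ satisfies $g(\D) \ge g(M)^2/81$.
\end{thm}

\begin{proof}
Let $\gamma \ge 2$ be even. We build a network $\Gamma$ shaped like a ladder. Start with a path, the \emph{rail}, whose vertices in order are
\[
u_0,u_1,\dots,u_\gamma,u'_\gamma,\dots,u'_1,u'_0.
\]
Label $u_{j-1}u_j$ by $3\gamma$ for odd $j$ and by $2\gamma$ for even $j$. Label $u'_{j-1}u'_j$ by $3\gamma$ for odd $j$ and by $4\gamma$ for even $j$. Label the middle edge $u_\gamma u'_\gamma$ by $3\gamma$. For $1 \le j \le \gamma$, add a \emph{rung} labelled $\gamma$ joining $u_j$ to $u'_j$. The rail is a smooth path. There are $3\gamma+1$ edges, so $G(\Gamma)=6\gamma+2$ by \eqref{Geq}. Each $g_v$ is $3\gamma+1$ or $4\gamma+1$.

Let $M$ have type $(\Gamma,4\gamma+1)$. It is hyperbolic by Corollary \ref{incomp}. Its fundamental group surjects onto $\pi_1(\Gamma)$, which is free of rank $\gamma$, so $g(M) \ge \gamma$.

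We construct two decompositions of $M$. Both use the bent splitting of $P_e \times I$ of genus $2\gamma_e$, one side of which is a neighborhood of the boundary together with a vertical arc.

For the first, orient both halves of the rail toward the middle edge. Orient the odd rungs from $u_j$ to $u'_j$ and the even rungs from $u'_j$ to $u_j$. Apart from the middle edge, which is outgoing at both ends, this is an orientation as in Example \ref{general}. Use the model splittings, and finish with one bent block in the collar of the middle edge. This shows that
\[
g(M) \le G(\Gamma)+3\gamma=9\gamma+2.
\]

For the second, take the pieces in their order along the rail, again with the model splittings. Compared with the first decomposition, the two sides are exchanged at every $u'_j$. So the two ends of each rung are now both on upper sides or both on lower sides. Put one bent block of genus $2\gamma$ in each rung, numbered after all the pieces in the first case and before them in the second. The list of genera of this decomposition consists of the numbers $g_v$, followed by $\gamma$ copies of the smaller number $2\gamma$.

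Now let $\D$ be componentwise thin. Its list is no larger than this one, so every $\Sigma_i$ has genus at most $4\gamma+1$ and Proposition \ref{structure} applies. The block of each vertex $v$ has genus at least $g_v$. If one of these inequalities were strict, or if some product block had genus greater than $2\gamma$, the list of $\D$ would be larger than that of the second decomposition. By Proposition \ref{excess}(2), it follows that no vertex block is bent and that no block in a collar of the rail is bent.

Hence the pieces of $\D$ have the same upper and lower boundary components as in the second decomposition, up to exchanging upper and lower everywhere. The two ends of each rung are therefore on sides of the same kind, and so the collar of each rung contains a bent block. Proposition \ref{excess} now gives
\[
g(\D) \ \ge\ 6\gamma+2+\gamma^2 \ \ge\ \frac{(9\gamma+2)^2}{81} \ \ge\ \frac{g(M)^2}{81}. \qedhere
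\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bachman}
David Bachman, \emph{Stabilizing and destabilizing Heegaard splittings of sufficiently complicated 3-manifolds}, Math. Ann. \textbf{355} (2013), 697--728.

\bibitem{BDS}
David Bachman, Ryan Derby-Talbot, and Eric Sedgwick, \emph{Computing Heegaard genus is NP-hard}, A Journey Through Discrete Mathematics, Springer, 2017, pp.~59--87.

\bibitem{BSS}
David Bachman, Saul Schleimer, and Eric Sedgwick, \emph{Sweepouts of amalgamated 3-manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 171--194.

\bibitem{BT}
Ryan Blair and Maggy Tomova, \emph{Width is not additive}, Geom. Topol. \textbf{17} (2013), 93--156.

\bibitem{CG}
Andrew Casson and Cameron Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{Hempel}
John Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

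\bibitem{HRS}
Hugh Howards, Yo'av Rieck, and Jennifer Schultens, \emph{Thin position for knots and 3-manifolds: a unified approach}, Geom. Topol. Monogr. \textbf{12} (2007), 89--120.

\bibitem{HS}
Krist\'of Husz\'ar and Jonathan Spreer, \emph{On the width of complicated JSJ decompositions}, 39th International Symposium on Computational Geometry, LIPIcs, vol.~258, 2023.

\bibitem{KQ}
Tsuyoshi Kobayashi and Ruifeng Qiu, \emph{The amalgamation of high distance Heegaard splittings is always efficient}, Math. Ann. \textbf{341} (2008), 707--715.

\bibitem{Moriah}
Yoav Moriah, \emph{On boundary primitive manifolds and a theorem of Casson--Gordon}, Topology Appl. \textbf{125} (2002), 571--579.

\bibitem{SSS}
Toshio Saito, Martin Scharlemann, and Jennifer Schultens, \emph{Lecture notes on generalized Heegaard splittings}, World Scientific, 2016. Numbering follows arXiv:math/0504167.

\bibitem{Scharlemann}
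Martin Scharlemann, \emph{Proximity in the curve complex: boundary reduction and bicompressible surfaces}, Pacific J. Math. \textbf{228} (2006), 325--348.

\bibitem{ST}
Martin Scharlemann and Abigail Thompson, \emph{Thin position for 3-manifolds}, Geometric Topology (Haifa, 1992), Contemp. Math., vol.~164, Amer. Math. Soc., 1994, pp.~231--238.

\bibitem{Schultens}
Jennifer Schultens, \emph{The classification of Heegaard splittings for (compact orientable surface)$\,\times\, S^1$}, Proc. London Math. Soc. \textbf{67} (1993), 425--448.

\bibitem{SW}
Jennifer Schultens and Richard Weidmann, \emph{Destabilizing amalgamated Heegaard splittings}, Geom. Topol. Monogr. \textbf{12} (2007), 319--334.

\bibitem{Thurston}
William Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem{Waldhausen}
Friedhelm Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

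\end{thebibliography}

\end{document}
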